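# Weissman's metaplectic L-group is a quadratic twist of a direct product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weissman constructed the L-group of a split metaplectic group as a group scheme over $\mathbb Z$, by twisting both the product and the coproduct of a Hopf algebra. We give a short proof of his theorem. In the grading by central characters, each twist is multiplication by a sign, and one rescaling by fourth roots of unity removes both. This proves the Hopf axioms, the trivialization over $\mathbb Z[i]$ and functoriality together, for covers of every degree. We also obtain a closed formula for the L-group and determine when it is a direct product over $\mathbb Z$.

## 1. Known results and what is new

Let $\Gamma$ be the absolute Galois group of a local field. Let $\hat G$ be the dual group of a degree $n$ Brylinski–Deligne cover [BD] of a split reductive group, as found in [FL, Mc]. The main theorem of Weissman [W1] constructs an extension of group schemes over $\mathbb Z$,
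$$1\to\hat G\to{}^LG\to\Gamma\to1,$$
functorial in a bilinear form describing the cover. It is the direct product when $n$ is odd, and becomes isomorphic to the direct product over $\mathbb Z[i]$ when $n=2$. For tori it parameterizes genuine characters.

Weissman's proof works in Lusztig's canonical basis. It checks eight cocycle and compatibility conditions, uses the theory of cocycle bicrossproducts, and obtains the antipode from a theorem of Schauenburg. The trivialization requires three more conditions. Parameters are handled with locally convex Hopf algebras.

The simplest later treatment that I know is Weissman's "$E_1+E_2$" construction, developed by Gan and Gao [GG] and summarized in [W3]. An extension $E_1$ is defined by a cocycle. An extension $E_2$ is obtained by restricting the second Brylinski–Deligne invariant, dividing by a splitting over the modified coroot lattice, dualizing into $\mathbb C^\times$ and pulling back. One takes their Baer sum and pushes it out to $\hat G(\mathbb C)$. Gan and Gao then construct trivializations, for general $n$, in a separate argument with distinguished characters. Other constructions use gerbes [W2] or higher algebra [Z].

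These constructions apply to more covers than [W1], and they are needed for general covers. Their coefficients are complex, $\ell$-adic, or have $n$ inverted, so they do not give the theorem over $\mathbb Z$. (Gao [Ga, §2.4.2] also reports a version by Weissman over $\mathbb Z[\mu_n]$. I have not seen Weissman's unpublished notes.)

**What is new.** The proofs in [W1] and [GG] first construct the L-group and then trivialize it. Here the construction stage disappears. We show that Weissman's product and coproduct are a rescaling of the ordinary ones on $\Gamma\times\hat G$, so every axiom is inherited. The verification reduces to the two scalar equations (5). It uses no canonical basis, bicrossproduct theorem, auxiliary extension, Baer sum or pushout, and no lemma of the papers above.

The proof also gives several things that are not in [W1]:

- The antipode is the untwisted one.
- The trivialization over $\mathbb Z[i]$ exists for every even $n$. It is defined over $\mathbb Z$ when $4\mid n$, a case left open there.
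- The L-group is the quadratic twist of $\Gamma\times\hat G$ by an explicit involution, and there is an exact criterion for its triviality over $\mathbb Z$ (§4).

**Sources of the ingredients.** For $n=2$ the rescaling is Weissman's trivializing map. For general $n$ it is closely related to the distinguished characters of [Sa, GG]. Working with the centre is the common principle of the later constructions. Twisting by gradings is familiar in Hopf algebra theory; see for example [BNY].

## 2. The theorem

### The symbol

Let $F\not\cong\mathbb C$ be a local field containing $n$ distinct $n$-th roots of unity. Let $R$ be the Hopf algebra of locally constant functions $\Gamma\to\mathbb Z$. We also write $\Gamma$ for $\operatorname{Spec}R$. Through the reciprocity map, we view functions on the finite group $F^\times/F^{\times n}$ as functions on $\Gamma$.

Let $h=(\ ,\ )_n$ be the Hilbert symbol. It is bimultiplicative, skew-symmetric and nondegenerate, and $(u,u)_n=(u,-1)_n$. For even $n$ we have $h^{n/2}=(\ ,\ )_2$. See [Se, XIV]. By skew-symmetry,
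$$s(\gamma)=h(\gamma,\gamma)$$
is a character with $s^2=1$. We view the 2-torsion of $\mu_n(F)$ inside $\{\pm1\}\subset\mathbb Z$.

### The dual group

Let $G$ be a split connected reductive group over $F$, with cocharacter lattice $Y$ and a fixed set of simple roots. Let $Q:Y\to\mathbb Z$ be a Weyl-invariant quadratic form, and put $B(y,y')=Q(y+y')-Q(y)-Q(y')$. Define
$$\tilde Y=\{y\in Y:B(y,Y)\subset n\mathbb Z\},\qquad n_\alpha=\frac n{\gcd(n,Q(\alpha^\vee))},\qquad\tilde\alpha^\vee=n_\alpha\alpha^\vee.$$

Invariance of $B$ under the reflection in $\alpha$ gives $B(\alpha^\vee,y)=Q(\alpha^\vee)\langle\alpha,y\rangle$. Hence $\tilde\alpha^\vee\in\tilde Y$, and $\alpha/n_\alpha$ is integral on $\tilde Y$. The reflections are unchanged and $n_\alpha$ is Weyl-invariant, so these elements form a reduced root datum.

Let $\hat G$ be the corresponding split reductive group scheme over $\mathbb Z$ [SGA3, XXV]. Its maximal torus $\hat T$ has characters $e^y$ for $y\in\tilde Y$. Its simple roots are the $\tilde\alpha^\vee$ with $\alpha$ simple. We use two standard facts:

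- The centre of $\hat G$ is the intersection of the kernels of the roots in $\hat T$ [SGA3, XXII, §4.1].
- Over any ring, a representation of a diagonalizable group scheme is the direct sum of its weight spaces [J, I.2.11].

### The double twist

A *fair bisector* is a bilinear form $C:Y\times Y\to\mathbb Z/2$ such that $C(y,y)\equiv Q(y)$, and such that $C(\alpha^\vee,\cdot)=C(\cdot,\alpha^\vee)=0$ whenever $\alpha$ is simple and $Q(\alpha^\vee)$ is even. Fix one.

A *morphism* $C\to C'$ is a function $H:Y/2Y\to\mathbb Z/2$ such that
$$C'(y,y')-C(y,y')=H(y+y')-H(y)-H(y')$$
and $(-1)^{H(\alpha^\vee)}=1$ in $F$ for simple $\alpha$. Morphisms compose by addition. These are the morphisms $(C,\eta)\to(C',\eta)$ of [W1], whose L-group does not involve $\eta$.

Put $A=\mathcal O(\hat G)$ and $P=R\otimes A=\mathcal O(\Gamma\times\hat G)$. Write $\Delta,\epsilon,S$ for the ordinary coproducts, counits and antipodes. Define linear maps $\tau:A\to R\otimes R$ and $\chi:A\otimes A\to R$ by first restricting to $\hat T$ and then setting
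$$\tau(e^y)=h^{Q(y)},\qquad\chi(e^y,e^{y'})=s^{C(y,y')}.$$
Here $h^{Q(y)}$ is a sign, because $2Q(y)=B(y,y)\in n\mathbb Z$. These are Weissman's "toral" maps: in his notation, restriction to $\hat T$ sends $1_y^\diamond$ to $e^y$ and the other basis elements to zero.

His *double twist* $L=L_C$ is the module $P$ with the following operations, in Sweedler notation:
$$\begin{aligned}(f\otimes a)*(f'\otimes b)&=\sum ff'\,\chi(a_{(1)},b_{(1)})\otimes a_{(2)}b_{(2)},\\ \Delta_L(f\otimes a)&=\sum\Delta(f)\,\tau(a_{(3)})\otimes a_{(1)}\otimes a_{(2)}.\end{aligned}\tag{1}$$
We have identified $P\otimes P$ with $R\otimes R\otimes A\otimes A$.

### Trivializing data

For even $n$, consider the finite-dimensional $\mathbb F_2$-vector space
$$V=\tilde Y\Big/\Big((\tilde Y\cap2Y)+\sum_{\alpha\text{ simple}}\mathbb Z\tilde\alpha^\vee\Big),$$
and write $\bar y$ for the class of $y$. We will see that $C$ descends to $V$. A *tetractor* is a function $\kappa:V\to\mathbb Z/4$, and a *Weil function* is a function $w:F^\times/F^{\times2}\to\{\pm1,\pm i\}$, satisfying respectively
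$$\kappa(v+v')=\kappa(v)+\kappa(v')+2C(v,v'),\qquad w(uu')=w(u)w(u')(u,u')_2.\tag{2}$$
The Weil index $\mathbf w(\cdot,\psi)$ of a nontrivial additive character $\psi$ is a Weil function [R, Appendix]. We need this fact only to match Weissman's statement.

**Theorem.**

**(a)** *$L$ is a commutative Hopf algebra over $\mathbb Z$, with the same unit, counit and antipode as $P$. Put ${}^LG=\operatorname{Spec}L$. The maps $f\mapsto f\otimes1$ and $f\otimes a\mapsto f(1)a$ define homomorphisms $\hat G\to{}^LG\to\Gamma$. The second is faithfully flat, and the first is a closed immersion onto its kernel.*

**(b)** *This extension is functorial in $C$.*

**(c)** *If $n$ is odd, then ${}^LG=\Gamma\times\hat G$. If $n$ is even, pairs $(w,\kappa)$ exist, and each determines an isomorphism of extensions ${}^LG\cong\Gamma\times\hat G$ over $\mathbb Z[i]$. It is defined over $\mathbb Z$ if $4\mid n$. For $n=2$ and $w=\mathbf w(\cdot,\psi)$, it is Weissman's $\lambda_{\psi,\kappa}$.*

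**(d)** *Let $G=T$ be a torus, and let $\tilde T^\sharp$ be the pullback to $\tilde Y\otimes F^\times$ of the cover defined by $(Q,C)$. Fix an embedding $\mu_n(F)\hookrightarrow\mathbb C^\times$. The continuous genuine characters of $\tilde T^\sharp$ are in natural bijection with the equivalence classes of Weil–Deligne parameters in ${}^LT(\mathbb C)$, with no further choices.*

This contains Theorem 3.16, Proposition 3.17, Corollary 3.21, Construction 3.30 and Theorem 4.9 of [W1].

## 3. Proof

If $n$ is odd, the signs $s$ and $h^{Q(y)}$ lie in a group of odd order and are trivial. The counit axiom then reduces (1) to the operations of $P$. This proves (a)–(c), with every morphism acting as the identity. In Steps 1–5 we assume $n=2m$.

### Step 1. The signs depend only on $V$

The form $C$ is symmetric on $\tilde Y$, since $C(y,y')+C(y',y)\equiv B(y,y')$ is even there. It kills $2Y$. It also kills $\tilde\alpha^\vee$ for simple $\alpha$: if $Q(\alpha^\vee)$ is even this is fairness, and otherwise $n_\alpha$ is even. So $C$ descends to a symmetric form on $V$.

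The function $q(y)=Q(y)/m\bmod2$ is additive on $\tilde Y$, since $B(y,y')\in2m\mathbb Z$. It kills $\tilde\alpha^\vee$, since $n\mid n_\alpha Q(\alpha^\vee)$. It kills every element $2y$ of $\tilde Y\cap2Y$, since $Q(2y)=B(2y,y)\in n\mathbb Z$. So $q$ descends to a linear form on $V$. With $h_2=(\ ,\ )_2$, we have
$$h^{Q(y)}=h_2^{\,q(\bar y)},\qquad C(v,v)\equiv m\,q(v)\pmod2.$$

### Step 2. Each twist is multiplication by a sign

All roots are trivial on the subgroup $M=\operatorname{Spec}\mathbb Z[V]$ of $\hat T$, so $M$ is central in $\hat G$. Decompose $A$ under translation by $M$:
$$A=\bigoplus_{v\in V}A_v,\qquad A_v=\{a:a(zg)=v(z)a(g)\}.$$
Here $z$ and $g$ range over points of $M$ and $\hat G$ in arbitrary rings. For $a\in A_v$, centrality gives $a(zg\,z'g')=v(z)v(z')a(gg')$ and $a((zg)^{-1})=v(z)^{-1}a(g^{-1})$. Therefore
$$A_vA_{v'}\subset A_{v+v'},\qquad\Delta A_v\subset A_v\otimes A_v,\qquad SA_v\subset A_{-v}=A_v.\tag{3}$$
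The same inclusions hold for $P_v=R\otimes A_v$.

The restriction of $a\in A_v$ to $\hat T$ has the form $\sum_{\bar y=v}c_ye^y$, and $\sum c_y=\epsilon(a)$. So for $a\in A_v$ and $b\in A_{v'}$,
$$\tau(a)=\epsilon(a)\,h_2^{\,q(v)},\qquad\chi(a,b)=\epsilon(a)\epsilon(b)\,s^{C(v,v')}.$$
By (3) and the counit axiom, the formulas (1) become
$$x*x'=s^{C(v,v')}xx',\qquad\Delta_Lx=h_2^{\,q(v)}\Delta x\qquad(x\in P_v,\ x'\in P_{v'}).\tag{4}$$

### Step 3. Two scalar equations

We seek functions $\omega_v:F^\times/F^{\times2}\to\{\pm1,\pm i\}$, for $v\in V$, such that
$$\omega_{v+v'}=s^{C(v,v')}\,\omega_v\,\omega_{v'},\qquad\omega_v(\gamma)\,\omega_v(\gamma')=h_2(\gamma,\gamma')^{q(v)}\,\omega_v(\gamma\gamma').\tag{5}$$

First, solutions of (2) exist, by a classical construction (cf. [Br]). Given a symmetric bilinear form on $\mathbb F_2^d$, lift its matrix to a symmetric integer matrix $N$. Then $k(x)=x^{\mathsf T}Nx\bmod4$ depends only on $x\bmod2$, and
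$$k(x+x')=k(x)+k(x')+2x^{\mathsf T}Nx'.$$
Applied to $C$, this gives $\kappa=k$. Applied to the quadratic Hilbert symbol, it gives $w=i^k$.

Now take any solutions of (2). They satisfy $w(1)=1$ and $\kappa(0)=0$. Putting $u=u'$ and $v=v'$ gives
$$w^2=s^m,\qquad\kappa(v)\equiv C(v,v)\equiv m\,q(v)\pmod2.$$

- If $m$ is odd, set $\omega_v=w^{\kappa(v)}$. The first equation of (5) follows from (2) and $w^2=s$. The second follows from (2) and $\kappa\equiv q\pmod2$.
- If $m$ is even, then $w^2=1$ and $\kappa$ is even. Set $\omega_v=w^{q(v)}s^{\kappa(v)/2}$, which takes values in $\{\pm1\}$. The first equation follows from (2) and the additivity of $q$. The second follows from (2), since $s$ is a character.

### Step 4. Rescaling: proof of (a) and (c)

Write $P[i]=P\otimes\mathbb Z[i]$, and similarly for $L$. For any solution $\omega$ of (5), define a $\mathbb Z[i]$-linear bijection
$$\phi_\omega:P[i]\to L[i],\qquad\phi_\omega(x)=\omega_vx\quad(x\in P_v[i]).$$
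Abbreviate it to $\phi$. For $x\in P_v[i]$ and $x'\in P_{v'}[i]$, equations (3)–(5) give
$$\begin{aligned}\phi(x)*\phi(x')&=s^{C(v,v')}\omega_v\omega_{v'}\,xx'=\omega_{v+v'}\,xx'=\phi(xx'),\\ \Delta_L\phi(x)&=h_2^{\,q(v)}\Delta(\omega_v)\,\Delta x=(\omega_v\otimes\omega_v)\,\Delta x=(\phi\otimes\phi)\Delta x.\end{aligned}$$
Equations (5) force $\omega_0=1$ and $\omega_v(1)=1$, so $\phi$ preserves the unit and the counit. It commutes with $S$, because $S$ preserves $P_v$ and $\omega_v(\gamma^{-1})=\omega_v(\gamma)$.

Thus $(L[i],*,1,\Delta_L,\epsilon,S)$ is an isomorphic copy of the commutative Hopf algebra $P[i]$. Its five structure maps are defined over $\mathbb Z$, and every $\mathbb Z$-module embeds in its extension of scalars to $\mathbb Z[i]$. So commutativity and all the Hopf identities hold in $L$.

The map $\phi$ fixes $R\subset P_0$ and commutes with evaluation at $\gamma=1$. Hence $R\to L\to A$ are Hopf algebra maps, compatible under $\phi$ with $R\to P\to A$. By (4), $L$ equals $R\otimes A$ as an $R$-module. It is faithfully flat over $R$, because $A$ is faithfully flat over $\mathbb Z$. Its quotient by the ideal generated by $\ker(\epsilon:R\to\mathbb Z)$ is $A$. This proves (a).

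The isomorphism in (c) is $\operatorname{Spec}\phi$. If $4\mid n$, all the $\omega_v$ are signs, so it is defined over $\mathbb Z$. For $n=2$, Weissman's map is $f\otimes a\mapsto\sum f\,\omega(a_{(1)})\otimes a_{(2)}$, where $\omega$ is the toral map $e^y\mapsto w^{\kappa(\bar y)}$. As in Step 2, this is multiplication by $w^{\kappa(v)}$ on $P_v$, so it equals $\phi$.

### Step 5. Proof of (b)

Let $H:C\to C'$ be a morphism. Then $H(0)=0$. Also $H(\alpha^\vee)=0$ for simple $\alpha$, since $\operatorname{char}F\ne2$ when $n$ is even. Modulo $2Y$, the element $\tilde\alpha^\vee$ is $0$ or $\alpha^\vee$, so $H(\tilde\alpha^\vee)=0$. Both forms kill $\tilde\alpha^\vee$, so $H(y+\tilde\alpha^\vee)=H(y)$. Thus $H$ descends to $V$.

If $\omega$ solves (5) for $C$, then $\omega'_v=s^{H(v)}\omega_v$ solves (5) for $C'$. The Hopf isomorphism $\phi_{\omega'}\phi_\omega^{-1}$ is compatible with the maps from $R$ and to $A$. It is multiplication by the sign $s^{H(v)}$ on $P_v$. It therefore restricts to an isomorphism $L_C\to L_{C'}$ over $\mathbb Z$ that is independent of $\omega$. Addition of morphisms corresponds to composition of these maps, and the spectra of their inverses give the required functor.

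(The sign is printed as $(-1)^{H(y)}$ in [W1, §3.5]. It should be $s^{H(y)}$, since the constant sign need not preserve the counit.)

### Step 6. Proof of (d)

Now let $n$ be arbitrary, and read $\omega_{\bar y}=1$ if $n$ is odd.

We recall the definition of the cover [BD, §3]. Lift $C$ to an integral bilinear form $D$ with $D(y,y)=Q(y)$, which can be done on a basis. Then $\tilde T^\sharp$ is $(\tilde Y\otimes F^\times)\times\mu_n(F)$, with the group law given by the bimultiplicative cocycle $(y\otimes u,y'\otimes u')\mapsto(u,u')_n^{D(y,y')}$. It is abelian, because its commutators are $(u,u')_n^{B(y,y')}=1$. The elements $[y,u]=(y\otimes u,1)$ satisfy
$$[y,u][y',u]=(u,u)_n^{C(y,y')}[y+y',u],\qquad[y,u][y,u']=(u,u')_n^{Q(y)}[y,uu'].\tag{6}$$

Modulo $\mu_n(F)$, these are the defining relations of the tensor product. Hence, together with the relations in $\mu_n(F)$, they present the abelian group $\tilde T^\sharp$. A genuine character $\xi$ is one that extends the fixed embedding of $\mu_n(F)$. It is therefore the same as a family of functions $f_y(u)=\xi([y,u])$ from $F^\times$ to $\mathbb C^\times$ with
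$$f_yf_{y'}=s^{C(y,y')}f_{y+y'},\qquad f_y(u)f_y(u')=h(u,u')^{Q(y)}f_y(uu').\tag{7}$$
Using a basis of $\tilde Y$, we see that $\xi$ is continuous exactly when all the $f_y$ are.

By (c), ${}^LT(\mathbb C)\cong\Gamma\times\hat T(\mathbb C)$. So conjugation by $\hat T(\mathbb C)$ is trivial, Frobenius semisimplicity is automatic, and the nilpotent part of a parameter is zero. A class of parameters is thus just a continuous homomorphism $\rho:W_F\to{}^LT(\mathbb C)$ over $\Gamma$, where $W_F$ is the Weil group.

The algebra $L$ is free over $R$ on the units $e^y$, with
$$e^y*e^{y'}=s^{C(y,y')}e^{y+y'},\qquad\Delta_Le^y=h^{Q(y)}\,e^y\otimes e^y.$$
So $\rho$ is the same as a family of continuous functions $f_y=e^y\circ\rho:W_F\to\mathbb C^\times$ satisfying (7) on $W_F$. By (5), each $f_y/\omega_{\bar y}$ is a continuous character. Hence each $f_y$ factors through $W_F^{\mathrm{ab}}=F^\times$.

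The two kinds of families coincide, and the bijection is
$$e^y(\rho(\gamma))=\xi([y,\operatorname{rec}\gamma]).$$
This formula involves no choices. It is compatible with morphisms $H$, which multiply both $[y,u]$ and $e^y$ by $s^{H(y)}$. ∎

## 4. Complements

This section is not needed for the theorem. Assume that $n$ is even.

### Dependence on choices

By (2), any other pair has the form $(w\nu,\kappa+2\ell)$, where $\nu$ is a quadratic character and $\ell:V\to\mathbb Z/2$ is linear. In both cases of Step 3, this multiplies $\omega_v$ by $\nu^{q(v)}s^{\ell(v)}$. The trivialization is therefore composed with $(\gamma,g)\mapsto(\gamma,z_\gamma g)$, where $z_\gamma\in M(\mathbb Z)$ is given by
$$v(z_\gamma)=\nu(\gamma)^{q(v)}s(\gamma)^{\ell(v)}.$$
Replacing $\psi$ by $\psi(c\,\cdot)$ gives $\nu=(\cdot,c)_2$ [R, Appendix]. This character is unramified if $c$ is a unit and the residue characteristic is odd. For $n=2$ we recover the rule for unramified parameters in [W1, Theorem 4.14].

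### A closed formula

Let $\Lambda=\tilde Y/\sum\mathbb Z\tilde\alpha^\vee$ be the character group of the centre of $\hat G$. By Step 1, $Q\bmod2$ is a homomorphism $\bar Q:\Lambda\to\mathbb Z/2$ that factors through $V$. Let $c_\gamma$ be the central element $\lambda\mapsto s(\gamma)^{\bar Q(\lambda)}$. Then
$$\sigma(\gamma,g)=(\gamma,c_\gamma g)$$
is an involutive automorphism of $\Gamma\times\hat G$. It does not depend on $C$, $w$ or $\kappa$.

**Proposition 1.** *The map $\phi^{-1}$ identifies $L$ with the quadratic twist*
$$\{x\in P[i]:\bar x=\sigma^*x\}=P^+\oplus iP^-,$$
*where $P^\pm\subset P$ are the eigenspaces of $\sigma^*$ and the bar denotes complex conjugation.*

*Proof.* On $P_v$, the map $\sigma^*$ is multiplication by $s^{C(v,v)}$. This equals $\omega_v^2$, by (5) with $v'=v$. For $x\in P_v[i]$, the element $\omega_vx$ lies in $L$ exactly when $\omega_v^{-1}\bar x=\omega_vx$, that is, when $\bar x=\sigma^*x$. ∎

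### When is $i$ needed?

The introduction of [W1] says that trivializing the L-group of a double cover requires extension of scalars. The precise statement is as follows.

**Proposition 2.** *The extension ${}^LG$ is isomorphic to $\Gamma\times\hat G$ over $\mathbb Z$ if and only if at least one of the following holds:*

1. *$\bar Q=0$;*
2. *$-1$ is a square in $F$;*
3. *$(-1,-1)_2=1$, and $\bar Q(\lambda)=0$ whenever $2\lambda=0$ in $\Lambda$.*

*Proof.* Two trivializations over $\mathbb Z[i]$ differ by a homomorphism from $\Gamma$ to the centre of $\hat G$. Such a homomorphism is a family of continuous characters $b_\lambda:\Gamma\to\{\pm1,\pm i\}$ with $b_{\lambda+\lambda'}=b_\lambda b_{\lambda'}$. By class field theory we may view these as characters of $F^\times$.

Grade $A$ by $\Lambda$ as in Step 2. Each $A_\lambda$ is torsion-free, and it is nonzero because restriction to the centre is surjective. The trivialization attached to $b$ multiplies $R\otimes A_\lambda$ by $b_\lambda\omega_{\bar\lambda}$. It is defined over $\mathbb Z$ exactly when all these functions are signs, that is, when
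$$b_\lambda^2=s^{\bar Q(\lambda)}\qquad\text{for all }\lambda\in\Lambda.\tag{8}$$

If $\bar Q=0$, take $b=1$. Otherwise $m$ is odd, so $s(u)=(u,-1)_2$. This character is trivial exactly when $-1$ is a square, and then $b=1$ works again.

Suppose now that $\bar Q\ne0$ and $s\ne1$, and that (8) holds. Evaluating it at $-1$, with $\bar Q(\lambda)=1$, gives $(-1,-1)_2=1$. If $2\lambda=0$, it gives $s^{\bar Q(\lambda)}=1$, so $\bar Q(\lambda)=0$. Thus condition 3 holds.

Conversely, assume condition 3. A character of an abelian group that is trivial on the elements of order two is the square of a character: define the square root on the subgroup of squares, and extend it using the divisibility of $\mathbb C^\times$. Hence $s=\beta^2$ for a character $\beta$ of $F^\times$, and $\bar Q$ lifts to a homomorphism $k:\Lambda\to\mathbb Z/4$. The character $\beta$ is continuous, since it kills the open subgroup $F^{\times4}$. Then $b_\lambda=\beta^{k(\lambda)}$ satisfies (8). ∎

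For the classical double cover $\mathrm{Mp}_{2r}$ we have $\Lambda=\mathbb Z/2$ and $\bar Q\neq0$. Its L-group is therefore a direct product over $\mathbb Z$ exactly when $-1$ is a square in $F$.
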